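\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\gm}{\gamma_{{}_M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Non-Vanishing Determinant Property of Fast-Decodable MIDO Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-$2$ space-time block codes (STBCs) of Srinath and Rajan for multiple input, double output (MIDO) systems rest on one theorem: when a twisted norm equation has no solution in a cyclic division algebra, all nonzero codeword matrices are invertible and have their determinants in a prescribed subfield. In this paper, the theorem is proved in its full generality from a single observation, that every codeword commutes with a twisted shift. A null vector of a codeword solves a first-order recurrence, so the shift takes it to a multiple of itself, and the multiplier solves the norm equation. The argument uses no nonassociative algebra, no skew polynomial and no formula for an inverse. The non-vanishing determinant (NVD) property of the $4\times2$, $6\times2$, $8\times2$ and $12\times2$ codes, and of the Srinath-Rajan code, is then obtained without treating the four algebras separately.
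\end{abstract}

\begin{IEEEkeywords}
Cyclic division algebra, full diversity, linear recurrence, MIDO system, non-vanishing determinant, semilinear map.
\end{IEEEkeywords}

\section{Introduction and Background}\label{sec_intro}

An STBC has full diversity when the difference of any two distinct codewords has full rank \cite{TSC}. For codes that represent a cyclic division algebra (CDA) \cite{SRS}, such as the perfect codes \cite{ORBV}, this is automatic. Srinath and Rajan \cite{SR} placed Alamouti blocks in a larger cyclic pattern and obtained fast-decodable codes for two receive antennas. Their codewords do not lie in a division algebra of matrices, so invertibility needs a proof. The main theorem of \cite{SR} supplies one under a twisted norm condition. It gives the NVD property for four explicit codes, and for the earlier code of \cite{SR09}, where the property had been conjectured.

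The proof in \cite{SR} computes an inverse in a nonassociative algebra, excludes an eigenvalue of an associated matrix, and then builds the inverse of the codeword in an auxiliary matrix ring. The norm condition is verified by four coordinate calculations. Markin and Oggier \cite{MO} had used a Schur complement for two block rows with a central parameter. Later, Pumpl\"un and Steele \cite{PS} showed that the codewords are matrices of left multiplication in a nonassociative algebra, and Pumpl\"un \cite{P} identified this algebra with one that Petit \cite{Petit} had built from a skew polynomial. This is the closest later work known to us, and we return to it in Section \ref{sec_comp}.

Our proof lets a shift act on the solutions of a recurrence. That device goes back to Floquet's treatment of periodic differential equations \cite{Floquet}, and twisted norms are familiar from powers of semilinear maps \cite{Jacobson}. The recurrence appears already in \cite[App.~A]{SR}, and the symmetry appears as a matrix identity in \cite[App.~C]{SR}, where it serves only to locate the determinant. The point of this paper is that the same symmetry also proves invertibility, with no need to solve the recurrence.

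\subsection{Contributions and paper organization}
\begin{enumerate}
\item We give a short proof of Theorems 1 and 2 of \cite{SR}, for arbitrary degrees $m$ and $n$ (Theorem \ref{thm_main}).
\item We replace the four calculations of \cite[Apps.~D--G]{SR} by one commutation identity (Proposition \ref{prop_norm}), and deduce the NVD property of all the codes (Theorem \ref{thm_codes} and Corollary \ref{cor_sr}).
\item As a by-product, the argument covers codewords with more than two layers (Theorem \ref{thm_rate}).
\end{enumerate}
No result of \cite{SR} is used in the proofs. Section \ref{sec_def} fixes the definitions, Section \ref{sec_frame} presents the main theorem, and Section \ref{sec_codes} applies it to the codes. Section \ref{sec_comp} compares the available proofs, and Section \ref{sec_disc} concludes.

\subsection*{Notation}
\begin{itemize}
\item $\cO_K$ is the ring of integers of a number field $K$, and $N_{K/L}$ is the field norm.
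\item $\zeta_q=e^{2\pi i/q}$ and $\omega=\zeta_3$.
\item A field automorphism acts on vectors and matrices entry by entry.
\end{itemize}

\section{System Model and Definitions}\label{sec_def}

A codeword $\mathbf{S}$ sent from $n_t$ antennas is received as $\mathbf{Y}=\sqrt{\rho}\,\mathbf{HS}+\mathbf{N}$, with channel matrix $\mathbf{H}$, noise $\mathbf{N}$ and signal-to-noise ratio $\rho$. Our codewords are square, and are $\ZZ$-linear in information symbols taken from $\ZZ[i]$ (QAM) or $\ZZ[\omega]$ (HEX). We leave out the scalar that normalizes the energy.

\begin{definition}
(\emph{Minimum determinant, NVD}) The minimum determinant of such a code is the infimum of $|\det\mathbf{S}|^2$ over all nonzero choices of the symbols in $\ZZ[i]$ or $\ZZ[\omega]$. The code has the NVD property if this infimum is positive.
\end{definition}

\subsection{Cyclic Division Algebras}
Let $K/F$ be a cyclic extension of number fields of degree $m$, with Galois group $\langle\sigma\rangle$, and let $\gamma\in F^\times$. The cyclic algebra $\cA=(K/F,\sigma,\gamma)$ is
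\[
\cA=K\oplus\bj K\oplus\cdots\oplus\bj^{m-1}K,\qquad a\bj=\bj\sigma(a),\quad \bj^m=\gamma .
\]
It is a CDA if all its nonzero elements are invertible. We identify $\cA$ with $K^m$ through the basis $1,\bj,\ldots,\bj^{m-1}$. A scalar $a\in K$ then acts by $x\mapsto xa$, and the matrix representation $\bA$ of $A\in\cA$ acts by $x\mapsto Ax$.

\section{Mathematical Framework}\label{sec_frame}

The setting is that of \cite[Sec.~III]{SR}. Let $\cA=(K/F,\sigma,\gamma)$ be a CDA. Let $K/L$ be cyclic of degree $n\geq2$, with Galois group $\langle\tau\rangle$, and suppose that $\sigma\tau=\tau\sigma$ and $\gamma\in L$. Then
\[
\Upsilon\Big(\sum_l\bj^la_l\Big)=\sum_l\bj^l\tau(a_l)
\]
preserves the defining relations of $\cA$, so it is a ring automorphism with $\Upsilon^n=1$. The matrix of $\Upsilon(A)$ is $\tau(\bA)$. Define the twisted norm
\[
\cN(C)=C\,\Upsilon(C)\cdots\Upsilon^{n-1}(C),\qquad C\in\cA .
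\]
Fix $\gm\in L^\times$. (In \cite{SR} it is also assumed that $\gm\notin F$, which Theorem \ref{thm_main} does not need.) The codeword attached to $A_0,A_1\in\cA$ is
\begin{equation}\label{eq_M}
\bM=\begin{bmatrix}
\bA_0&&&\gm\tau^{n-1}(\bA_1)\\
\bA_1&\tau(\bA_0)&&\\
&\ddots&\ddots&\\
&&\tau^{n-2}(\bA_1)&\tau^{n-1}(\bA_0)
\end{bmatrix},
\end{equation}
where the blocks not shown are zero.

Consider the right $\cA$-vector space of all sequences $x=(x_k)_{k\in\ZZ}$ in $\cA$, and on it the two operators
\begin{align}
(Px)_k&=\Upsilon^k(A_0)\,x_k+\Upsilon^{k-1}(A_1)\,x_{k-1},\label{eq_P}\\
(Tx)_k&=\Upsilon(x_{k-1}).\label{eq_T}
\end{align}
For every $C\in\cA$, they satisfy
\begin{equation}\label{eq_lin}
P(xC)=(Px)C,\qquad T(xC)=(Tx)\Upsilon(C).
\end{equation}
Since $(T^nx)_k=x_{k-n}$, the set
\[
\cV=\{x : T^nx=x\gm\}
\]
is a right $K$-vector space with coordinates $\mathbf{x}=(x_0,\ldots,x_{n-1})\in\cA^n=K^{nm}$. Let $\bJ$ be the invertible matrix given by \eqref{eq_M} for $A_0=0$, $A_1=1$.

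\begin{lemma}\label{lem_shift}
The operators $P$ and $T$ commute and map $\cV$ into itself. On $\cV$, they are $\mathbf{x}\mapsto\bM\mathbf{x}$ and $\mathbf{x}\mapsto\bJ\tau(\mathbf{x})$, respectively.
\end{lemma}
\begin{IEEEproof}
Both $(PTx)_k$ and $(TPx)_k$ equal
\[
\Upsilon^k(A_0)\Upsilon(x_{k-1})+\Upsilon^{k-1}(A_1)\Upsilon(x_{k-2}).
\]
So both operators commute with $T^n$, and by \eqref{eq_lin} they commute with $x\mapsto x\gm$. Hence they preserve $\cV$. For the matrices, read \eqref{eq_P} and \eqref{eq_T} for $0\leq k<n$, with $x_{-1}=x_{n-1}\gm$.
\end{IEEEproof}

In \cite{SR}, the hypothesis of the main theorem is phrased in terms of the algebra $\mathcal{M}_\cA=\bigoplus_{k=0}^{n-1}\bi^k\cA$, whose product is
\[
(\bi^kA)(\bi^lB)=\begin{cases}
\bi^{k+l}\,\Upsilon^l(A)B,&k+l<n,\\
\bi^{k+l-n}\,\gm\Upsilon^l(A)B,&k+l\geq n.
\end{cases}
\]
We include this algebra in the statement so that the results of \cite{SR} are recovered exactly.

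\begin{theorem}\label{thm_main}
Every matrix \eqref{eq_M} has $\det\bM\in L$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cN(C)\neq\gm$ for all $C\in\cA$.
\item[(b)] $\bM$ is invertible whenever $(A_0,A_1)\neq(0,0)$.
\item[(c)] Each nonzero $A_0+\bi A_1\in\mathcal{M}_\cA$ has exactly one right inverse.
\end{enumerate}
\end{theorem}

Appendix \ref{app_main} contains the proof. Theorem 1 of \cite{SR} is (a)$\Leftrightarrow$(c), and Theorem 2 of \cite{SR} is (c)$\Rightarrow$(b) together with $\det\bM\in L$. The codes need only the determinant statement and (a)$\Rightarrow$(b).

\begin{remark}
When $\gm\notin F$, the kernel of $\bM$ is a vector space over $K$, but right multiplication by $\cA$ need not preserve it. This is why we pass to all sequences. There the kernel of $P$ is a vector space over $\cA$, of dimension at most one.
\end{remark}

For the codes, condition (a) reduces to a statement about fields.

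\begin{proposition}\label{prop_norm}
If $K=F(\gm)$, then (a) holds if and only if $\gm\notin N_{K/L}(K^\times)$.
\end{proposition}
\begin{IEEEproof}
On $K$, the map $\cN$ is $N_{K/L}$. So it is enough to show that $\cN(C)=\gm$ forces $C\in K$. We have
\[
C\gm=C\,\Upsilon(\cN(C))=\cN(C)\,C=\gm C .
\]
For $C=\sum_l\bj^lc_l$, this says that $c_l(\sigma^l(\gm)-\gm)=0$ for all $l$. As $\gm$ generates $K/F$, we get $c_l=0$ for $0<l<m$.
\end{IEEEproof}

The case $m=2$, $n=3$ is essentially contained in \cite{PS}. The calculations in \cite[Apps.~D--G]{SR} also begin by applying a power of $\Upsilon$ to the norm equation, and then continue in coordinates.

\section{STBC Construction}\label{sec_codes}

\subsection{The $4\times2$, $6\times2$, $8\times2$ and $12\times2$ MIDO systems}

\begin{table}[t]
\centering
\caption{Parameters of the four STBCs. The prime $p$ is used in Appendix \ref{app_norm}.}
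\label{tab_codes}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n_t$&$n$&$L$&$q$&$\gm$&$p$\\ \hline\hline
$4$&$2$&$\QQ(i)$&$5$&$i$&$5$\\ \hline
$6$&$3$&$\QQ(\omega)$&$7$&$\omega$&$7$\\ \hline
$8$&$4$&$\QQ(i)$&$15$&$i$&$5$\\ \hline
$12$&$6$&$\QQ(\omega)$&$28$&$-\omega$&$7$\\ \hline
\end{tabular}
\end{table}

For a row of Table \ref{tab_codes}, put $F=\QQ(\zeta_q+\zeta_q^{-1})$ and $K=LF$. The following fact underlies the perfect codes \cite{ORBV}. A proof is included in Appendix \ref{app_norm} for completeness.

\begin{lemma}\label{lem_nonnorm}
The extension $K/L$ is cyclic of degree $n$, and $\gm^w\notin N_{K/L}(K^\times)$ for $1\leq w<n$.
\end{lemma}

Let $\tau$ be any generator of its Galois group, and let $\sigma$ be complex conjugation. They commute because $K/\QQ$ is abelian. Take $\cA=(K/F,\sigma,-1)$. The matrix of $a+\bj b$ is the Alamouti block
\[
\bQ(a,b)=\begin{bmatrix}a&-\bar b\\ b&\bar a\end{bmatrix},
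\]
whose determinant is $|a|^2+|b|^2$, so $\cA$ is a CDA. The STBC $\mathcal{S}_{n_t\times2}$ of \cite{SR} consists of the matrices \eqref{eq_M} with $\bA_k=\bQ(a_k,b_k)$, $k=0,1$. Each of $a_0,b_0,a_1,b_1$ has the form $\sum_{l=1}^ns_l\theta_l$, where the $s_l\in\cO_L$ are information symbols and $\{\theta_l\}\subset\cO_K$ is a fixed $L$-basis of $K$.

\begin{theorem}\label{thm_codes}
Let $0\neq\alpha\in\cO_K$. If $a_0,b_0,a_1,b_1\in\alpha\cO_K$ are not all zero, then
\[
|\det\bM|\geq|N_{K/L}(\alpha)|^2 .
\]
In particular, taking $\alpha=1$, all four STBCs have the NVD property.
\end{theorem}
\begin{IEEEproof}
Since $\gm$ is not real, $K=F(\gm)$. By Lemma \ref{lem_nonnorm}, Proposition \ref{prop_norm} and Theorem \ref{thm_main}, $\det\bM\in L^\times$. The $2n$ columns of $\bM$ are divisible in $\cO_K$ by the numbers $\tau^k(\alpha)$ and $\tau^k(\bar\alpha)$, $0\leq k<n$, respectively. Their product is the integer $|N_{K/L}(\alpha)|^2$. Dividing $\det\bM$ by it leaves a nonzero element of $\cO_K\cap L=\cO_L$, which has modulus at least $1$.
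\end{IEEEproof}

Equality holds for $A_0=\alpha$, $A_1=0$. For $n_t=4,6,8$, the bases chosen in \cite{SR} span ideals $\alpha\cO_K$ with $|N_{K/L}(\alpha)|^2=5,7,45$. The minimum determinants are therefore $25$, $49$ and $45^2$, and for $n_t=12$ the minimum determinant is at least $1$. These are the values from which \cite{SR} obtains its coding gains by rescaling.

\subsection{The Srinath-Rajan code}
For $u,v\in\ZZ[i]$, put
\[
[u,v]=\mathrm{Re}(e^{i\phi}u)+i\,\mathrm{Im}(e^{i\phi}v),\qquad\phi=\tfrac12\arctan2 .
\]
The code of \cite{SR09} maps $s_1,\ldots,s_8\in\ZZ[i]$ to
\[
\mathbf{S}=\begin{bmatrix}
\bQ([s_1,s_3],[s_2,s_4])&\zeta_8\bQ([s_7,s_5],[s_8,s_6])\\
\zeta_8\bQ([s_5,s_7],[s_6,s_8])&\bQ([s_3,s_1],[s_4,s_2])
\end{bmatrix}.
\]

\begin{corollary}\label{cor_sr}
If the symbols are not all zero, then $|\det\mathbf{S}|^2\geq1/25$.
\end{corollary}
\begin{IEEEproof}
We use the change of variables of \cite[Sec.~IV-B]{SR}. Let $\theta=(1+\sqrt5)/2$ and $c=(1+\theta^2)^{-1/2}$, so that $e^{i\phi}=c(\theta+i)$ and $\theta\tau(\theta)=-1$. For $u=u_1+iu_2$ and $v=v_1+iv_2$, set
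\[
f(u,v)=(-u_2+iv_1)+\theta(u_1+iv_2)\in\cO_K .
\]
This vanishes only for $u=v=0$. Expanding gives $[u,v]=cf(u,v)$ and $[v,u]=-ic\theta\,\tau(f(u,v))$. Take $n=2$ and
\begin{align*}
A_0&=f(s_1,s_3)+\bj f(s_2,s_4),\\
A_1&=f(s_5,s_7)+\bj f(s_6,s_8).
\end{align*}
With $\mathbf{U}=\mathrm{diag}[1,1,\zeta_8,\zeta_8]$, we obtain
\[
\mathbf{U}^{-1}\mathbf{S}\mathbf{U}=\bM\,\mathrm{diag}[c,\,c,\,-ic\theta,\,ic\theta].
\]
The last factor has determinant $c^4\theta^2=1/5$, and $|\det\bM|\geq1$ by Theorem \ref{thm_codes}.
\end{IEEEproof}

\subsection{Higher rates}
Nothing above depends on this subsection. In the setting of Section \ref{sec_frame}, let $1\leq r<n$, take $A_0,\ldots,A_r\in\cA$, not all zero, and put $A_s=0$ for $s>r$. Let $\bM_r$ be the matrix whose block $(k,l)$, $0\leq k,l<n$, is $\tau^l(\bA_{k-l})$ for $k\geq l$ and $\gm\tau^l(\bA_{n+k-l})$ for $k<l$. Thus $\bM_1=\bM$.

\begin{theorem}\label{thm_rate}
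Suppose that $K=F(\gm)$ and that none of $\gm,\gm^2,\ldots,\gm^r$ lies in $N_{K/L}(K^\times)$. Then $\det\bM_r\in L^\times$.
\end{theorem}

See Appendix \ref{app_rate} for the proof. By Lemma \ref{lem_nonnorm}, the four STBCs keep the NVD property when all $n$ layers are filled, which raises their rates to $2$, $3$, $4$ and $6$. The rate-$3$ case is due to Pumpl\"un and Steele \cite{PS}. The theorem is close to the known criterion for the irreducibility of a bounded skew polynomial in terms of its eigenring (see \cite{BP}), and we claim only the elementary proof.

\section{Comparison with Existing Proofs}\label{sec_comp}

\subsection{The original proof}
In \cite{SR}, the passage from (a) to (b) takes three stages: the explicit inverse of Appendix A, the eigenvector and conjugation argument of Appendix B, and the inverse matrix of Appendix C. All three are replaced here by part 2) of Appendix \ref{app_main}. They are not needed because $C$ is defined by $Tx=xC$, and so satisfies $\cN(C)=\gm$ exactly. The element $-A_0A_1^{-1}$ used in \cite{SR} satisfies this equation only up to conjugacy. Lemma \ref{lem_shift} gives the determinant statement as well, and Proposition \ref{prop_norm} takes the place of Appendices D--G.

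\subsection{Proofs through nonassociative algebras}
Reading $\bM$ as a left multiplication \cite{PS} removes the inverse matrix, but zero divisors must still be excluded. For general $n$, the criterion for this stated in \cite{PS} is referred back to the computation in \cite[App.~A]{SR}. The other route in \cite{PS}, \cite{P} identifies the algebra with Petit's and uses his theorem that it is a division algebra exactly when the skew polynomial $t^n-\gm$ is irreducible. Irreducibility is matched there with (a) for $n=2,3$, and for larger primes $n$ when $F\cap L$ contains a primitive $n$th root of unity. For general $n$, one can instead use the remainder formula for division by a linear skew polynomial \cite{BP}, which amounts to solving the recurrence again. On either route, $\det\bM\in L$ requires a separate argument. The present proof needs neither the algebra nor the polynomial, and both conclusions come from $PT=TP$.

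\section{Discussion}\label{sec_disc}
We derived the invertibility of the codewords of \cite{SR}, and the field containing their determinants, from their symmetry under a twisted shift. The only arithmetic needed for the NVD property is the non-norm condition already known from the perfect codes. Decoding complexity was not revisited, since it depends on the Alamouti blocks and not on the theorem proved here. It would be of interest to know how the codes of Theorem \ref{thm_rate} perform for $8$ and $12$ transmit antennas.

\appendices

\section{Proof of Theorem \ref{thm_main}}\label{app_main}

{\bf 1)} \emph{The determinant.} By Lemma \ref{lem_shift}, the relation $PT=TP$ reads $\bM\bJ=\bJ\tau(\bM)$. Hence $\det\bM=\tau(\det\bM)$, that is, $\det\bM\in L$.

\smallskip
{\bf 2)} \emph{(a) implies (b).} Let $(A_0,A_1)\neq(0,0)$ and suppose that $\bM$ is singular. By Lemma \ref{lem_shift}, $Px=0$ for some nonzero $x\in\cV$. Then $A_0$ and $A_1$ are both nonzero, since otherwise $P$ is injective. So the first-order recurrence $Py=0$ determines the whole sequence $y$ from $y_0$, and its solutions form the one-dimensional space $x\cA$. As $PT=TP$, the sequence $Tx$ is a solution, and therefore
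\[
Tx=xC\quad\text{for some }C\in\cA .
\]
Iterating with \eqref{eq_lin} gives $T^nx=x\,\cN(C)$. But $T^nx=x\gm$, so $\cN(C)=\gm$, contrary to (a).

\smallskip
It remains to connect this with (c). For $u=A_0+\bi A_1$ and $x=\sum_{k=0}^{n-1}\bi^kx_k$, the coefficient of $\bi^k$ in $ux$ is the right side of \eqref{eq_P} when $0<k<n$. The constant coefficient is
\[
A_0x_0+\gm z,\qquad z=\Upsilon^{n-1}(A_1)x_{n-1}.
\]
These are also the blocks of $\bM\mathbf{x}$, except that the latter has $z\gm$ in place of $\gm z$.

\smallskip
{\bf 3)} \emph{(b) implies (c).} Let $u\neq0$. The map $x\mapsto ux$ is right $\cA$-linear on a space of dimension $n$, so it suffices to show that it is injective. If $ux=0$ with $x\neq0$, rescale $x$ on the right so that $z\in\{0,1\}$. Then $\gm z=z\gm$, so $\bM\mathbf{x}=0$, contrary to (b).

\smallskip
{\bf 4)} \emph{(c) implies (a).} Suppose that $\cN(C)=\gm$. Take $u=-C+\bi$ and $x_k=\Upsilon^{k+1}(C)\cdots\Upsilon^{n-1}(C)$, with $x_{n-1}=1$. The coefficients of $ux$ are $-\cN(C)+\gm$ and $-\Upsilon^k(C)x_k+x_{k-1}$, which all vanish. Adding $x$ to a right inverse of $u$ would give a second one, so (c) fails. \hfill$\blacksquare$

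\section{Proof of Lemma \ref{lem_nonnorm}}\label{app_norm}
The inertia group of $p$ in $\QQ(\zeta_q)$ is the cyclic group of units modulo $q$ that are congruent to $1$ modulo $q/p$. Since $q/p\in\{1,3,4\}$, it maps onto $(\ZZ/q\ZZ)^\times/\{\pm1\}$, which is the Galois group of $F/\QQ$ and has order $n$. So $F/\QQ$ is cyclic and totally ramified at $p$. As $F$ is real, $F\cap L=\QQ$, and $K/L$ is cyclic of degree $n$.

The prime $p$ splits in $L$. Hence a prime $\mathfrak{P}$ of $K$ above $p$ is totally ramified over $L$ and has residue field $\mathbb{F}_p$. Thus $\tau$ fixes $\mathfrak{P}$ and acts trivially on the residue field. If $N_{K/L}(c)=\gm^w$, then $c$ has valuation $0$ at $\mathfrak{P}$ and $\gm^w\equiv c^n\pmod{\mathfrak{P}}$. Roots of unity of order prime to $p$ remain distinct modulo $\mathfrak{P}$, so $\gm^{w(p-1)/n}=1$. In the four rows of Table \ref{tab_codes}, this reads $i^{2w}=1$, $\omega^{2w}=1$, $i^w=1$ and $(-\omega)^w=1$. In each case $n$ divides $w$. \hfill$\blacksquare$

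\section{Proof of Theorem \ref{thm_rate}}\label{app_rate}
Replace \eqref{eq_P} by $(Px)_k=\sum_{s=0}^r\Upsilon^{k-s}(A_s)x_{k-s}$. Lemma \ref{lem_shift} holds with $\bM_r$ in place of $\bM$, by the same proof. So $\det\bM_r\in L$ as before.

Let $U$ be the kernel of $P$ on all sequences, and let $W=U\cap\cV$ be the kernel of $\bM_r$, of dimension $w$ over $K$. The recurrence has order at most $r$, so $\dim_KU\leq rm$. For $0\leq l<m$, the subspace $W\bj^l\subset U$ has dimension $w$, and the $K$-linear map $T^n$ acts on it as the scalar $\sigma^l(\gm)$. These $m$ scalars are distinct, so $wm\leq rm$.

Suppose that $w\geq1$. Since $T$ preserves $W$, it has a matrix $\mathbf{C}$ in a $K$-basis of $W$, and $T^n=\gm$ on $W$ gives
\[
\mathbf{C}\,\tau(\mathbf{C})\cdots\tau^{n-1}(\mathbf{C})=\gm\mathbf{I}.
\]
Taking determinants, a step familiar from the study of linearized polynomials \cite{GQ}, \cite{MS}, we find $N_{K/L}(\det\mathbf{C})=\gm^w$ with $1\leq w\leq r$. This contradicts the hypothesis, so $w=0$. \hfill$\blacksquare$

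\end{document}
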